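\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\pa{\partial}
\def\rhob{\widetilde{\rho}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\D{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\sS{\mathsf{S}}

\title[Traffic flow with a short look-ahead distance]{Sharp critical thresholds for nonlocal traffic flow models with a short look-ahead distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider traffic flow models with an Arrhenius look-ahead interaction of finite total weight, for large smooth data away from vacuum. We show that when the look-ahead distance is short, regularity is decided by the entropy solution of the limiting local law. An explicit inequality, which involves the kernel only through its integral, divides the shocks of that solution into two classes. A supercritical shock forces the nonlocal solution to blow up, for general nonincreasing kernels. For regular kernels, the nonlocal solution stays smooth as long as all shocks are subcritical and no strong collision of shocks occurs. This identifies the limit of the lifespan and produces global smooth solutions of large amplitude. For the Lighthill--Whitham--Richards flux and an exponential kernel of weight at most one, no restriction on collisions is needed.
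\end{abstract}

\maketitle

\section{Introduction}

Macroscopic traffic models describe the cars on a road by a density $\rho=\rho(t,x)\in[0,1]$. The best known is the Lighthill--Whitham--Richards (LWR) model \cite{LW,R},
\begin{equation}\label{eq:LWR}
\pa_t\rho+\pa_xf(\rho)=0,\qquad f(\rho)=\rho(1-\rho).
\end{equation}
Concave-convex fluxes such as $\rho(1-\rho)^J$, $J>1$, are also in use. A smooth solution of such a law typically ends in a shock, which represents the onset of a traffic jam.

Real drivers see some distance down the road. To account for this, Sopasakis and Katsoulakis \cite{SK} proposed the model
\begin{equation}\label{eq:main}
\pa_t\rho+\pa_x\big(f(\rho)e^{-\rhob}\big)=0,\qquad
\rhob(t,x)=\int_0^\infty K(y)\rho(t,x+\eps y)\,dy .
\end{equation}
Here $\eps>0$ is the look-ahead distance, and $W=\int_0^\infty K$ measures the strength of the interaction. The standard kernels are the constant one \cite{SK}, the linear one \cite{KP}, and the exponential one:
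\begin{equation}\label{eq:kernels}
K(y)=W1_{[0,1)}(y),\qquad K(y)=2W(1-y)_+,\qquad K(y)=We^{-y}.
\end{equation}
The basic question is \emph{for which initial data the look-ahead interaction prevents shocks}.

When drivers weigh the whole road ahead equally, $\rhob=\int_x^\infty\rho\,dy$, the question was answered by Lee and Tan \cite{LT} for the LWR flux and by Hamori and Tan \cite{HT} for general fluxes. In that case $\pa_x\rhob=-\rho$, so the pair $(\rho,\pa_x\rho)$ follows the trajectories of a planar system. Special trajectories separate global regularity from blowup. Both papers leave a finite look-ahead distance open.

For the kernels \eqref{eq:kernels} there is no such phase plane, and the work we know of concentrates on sufficient conditions for blowup \cite{LiLi,LL,Lee,CLY}. The conditions of Lee and Liu \cite{LL}, recently improved by Chen, Luo and Yin \cite{CLY}, require an initial slope of order $1/\eps$. They give no information about a fixed datum when $\eps$ is small.

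We obtain a sharp threshold in this regime, where the look-ahead distance is short compared with the scale of the data. By scaling, this is the same as fixing the kernel and taking data of the form $\rho_0(\eps x)$. The threshold is a condition on the shocks of the local law
\begin{equation}\label{eq:local}
\pa_t\bar\rho+\pa_xF(\bar\rho)=0,\qquad F(\rho)=f(\rho)e^{-W\rho},\qquad\bar\rho(0,\cdot)=\rho_0.
\end{equation}

We make the following hypotheses throughout.
\begin{itemize}
\item[(H1)] The flux $f$ is smooth and positive on $(0,1)$.
\item[(H2)] The kernel $K\ge0$ is bounded, nonincreasing and right-continuous on $[0,\infty)$, with $W>0$ and $\int_0^\infty yK(y)\,dy<\infty$.
\item[(H3)] The datum $\rho_0$ is smooth with bounded derivatives. It is periodic, or it has limits $\rho_\pm$ at $\pm\infty$. Its values lie in a compact interval $I\subset(0,1)$ on which neither $f''$ nor $F''$ vanishes.
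\end{itemize}
For the LWR flux with $W\le1$, every compact $I\subset(0,1)$ is allowed. We call $K$ \emph{regular} if it is Lipschitz on $[0,\infty)$ and $K'$ has bounded variation. The linear and exponential kernels are regular. We denote by $T_\eps\in(0,\infty]$ the lifespan of the smooth solution of \eqref{eq:main} with datum $\rho_0$.

Let $N_0(x)=\int_0^x\rho_0$. By the Lax--Oleinik formula, the entropy solution of \eqref{eq:local} is $\bar\rho=\pa_x\bar N$, where
\begin{equation}\label{eq:LO}
\bar N(t,x)=\max_{m\in I}\Big\{N_0\big(x-tF'(m)\big)+t\big(mF'(m)-F(m)\big)\Big\}
\end{equation}
if $F''<0$. If $F''>0$, the maximum is replaced by a minimum. Let $\Sigma(t,x)$ be the set of optimal $m$. These are the densities carried by the characteristics that arrive at $(t,x)$. The left and right traces $\rho_l,\rho_r$ of $\bar\rho$ are the extreme elements of $\Sigma(t,x)$, with $\rho_l\le\rho_r$ if $F''<0$ and $\rho_l\ge\rho_r$ if $F''>0$. If $\Sigma(t,x)$ has two elements, we call $(t,x)$ a \emph{simple shock}. If it has more, we call it a \emph{collision}.

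The threshold function is
\begin{equation}\label{eq:Theta}
\Theta(\rho_l,\rho_r)=f'(\rho_r)e^{-W\rho_r}-\frac{F(\rho_r)-F(\rho_l)}{\rho_r-\rho_l}.
\end{equation}
It extends continuously by $\Theta(\rho,\rho)=WF(\rho)>0$. A shock is \emph{subcritical} if $\Theta>0$ and \emph{supercritical} if $\Theta<0$. With $\inf\emptyset=\infty$, set
\begin{align*}
T_-&=\inf\{t>0:\ \Theta(\rho_l,\rho_r)\le0\text{ at some point }(t,x)\},\\
T_+&=\inf\{t>0:\ \Theta(\rho_l,\rho_r)<0\text{ at some point }(t,x)\},\\
T_c&=\inf\{t>0:\ \text{some point }(t,x)\text{ is a collision with }|\rho_r-\rho_l|\ge\delta_0\}.
\end{align*}
Here $\delta_0=\delta_0(f,K,I)>0$ is the constant in Proposition \ref{prop:weak}. If $\rho_0$ has limits that form an entropy shock of \eqref{eq:local}, we call $(\rho_-,\rho_+)$ the \emph{far-field shock}.

Our first result bounds the lifespan from both sides.

\begin{theorem}\label{thm:main}
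Assume \textup{(H1)--(H3)}.
\begin{itemize}
\item[(a)] For every kernel,
\[\limsup_{\eps\to0}T_\eps\le T_+.\]
If there is a supercritical far-field shock, then $T_\eps<\infty$ for every $\eps>0$.
\item[(b)] If $K$ is regular, then
\[\liminf_{\eps\to0}T_\eps\ge\min\{T_-,T_c\}.\]
If moreover $T_-=T_c=\infty$ and the far-field shock, if there is one, is subcritical, then $T_\eps=\infty$ for all sufficiently small $\eps$.
\end{itemize}
\end{theorem}

\begin{remark}
The times $T_-$ and $T_+$ differ only in the borderline case where $\Theta$ reaches zero without becoming negative. If $T_-=T_+\le T_c$, then $T_\eps\to T_+$, and the limit depends on $K$ only through $W$. It is not in general the time at which $\bar\rho$ breaks, because weak shocks are subcritical. The slope blows up to $+\infty$ if $f''<0$ on $I$, and to $-\infty$ if $f''>0$. These are the two types of blowup studied in \cite{Lee,HT}.
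\end{remark}

The next result removes the restriction on collisions in two cases.

\begin{theorem}\label{thm:coll}
Assume \textup{(H1)--(H3)}.
\begin{itemize}
\item[(a)] Let $f(\rho)=\rho(1-\rho)$ and $K(y)=We^{-y}$ with $W\le1$. Then Theorem \ref{thm:main}\textup{(b)} holds with $T_c$ replaced by $\infty$. In particular, for every datum,
\[T_-\le\liminf_{\eps\to0}T_\eps\le\limsup_{\eps\to0}T_\eps\le T_+.\]
\item[(b)] Let $f''<0<F''$ on $I$, and let $K$ be regular with $K\le L|K'|$ a.e. Then all shocks are subcritical, and $T_\eps=\infty$ whenever
\[2\eps L\,\max_I|F'/F|\,\sup\rho_0'\le1.\]
\end{itemize}
\end{theorem}

\begin{remark}
Part \textup{(b)} applies to the LWR flux with the linear or exponential kernel when $W>2$ and $I\subset[2/W,1)$. So for any given range of densities, a strong enough interaction of short enough range prevents all shocks.
\end{remark}

For the LWR flux, the threshold takes a simple form.

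\begin{corollary}\label{cor}
Assume \textup{(H2)--(H3)} with $f(\rho)=\rho(1-\rho)$ and $W\le1$. Let $\rho_0$ have limits $\rho_-=a<b=\rho_+$.
\begin{itemize}
\item[(a)] If $(b-a)^2>a(1-a)\big(e^{W(b-a)}-1\big)$, then the solution blows up in finite time, for every kernel and every $\eps>0$.
\item[(b)] Let $(b-a)^2<a(1-a)\big(e^{W(b-a)}-1\big)$ and $a\le\rho_0\le b$. Suppose either that $K(y)=We^{-y}$, or that $K$ is regular and $\pa_x[F'(\rho_0)]$ takes each negative value at most twice. Then the solution is globally smooth for all sufficiently small $\eps$.
\end{itemize}
\end{corollary}

For example, if $W=1$ and $a=\frac12$, the critical value is $b\approx0.79$.

The sign of $\Theta$ compares the speed of a shock with the characteristic speed of \eqref{eq:main} ahead of it. For traveling waves, this is the classical criterion for a subshock in a relaxing medium \cite{Wh}. Related thresholds for the radiating gas model appear in \cite{ST,KN,LiuT}. Our contribution is to show that this criterion governs the Cauchy problem, through shock formation and for all time.

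We do not use matched expansions as in \cite{GX}. We work with the primitive of $\rho$, which solves a monotone Hamilton--Jacobi equation. Keimer and Pflug \cite{KPf} used this structure to prove weak convergence, with a rate, for related nonlocal laws. We deduce from a rate of convergence that the primitive is approximately convex on all scales above $\eps$. This is in the spirit of large-scale regularity in homogenization \cite{AL}. A strong maximum principle then shows that, on the scale $\eps$, the solution sees only the states in $\Sigma(t,x)$. Both halves of Theorem \ref{thm:main} follow from this fact.

The results have limits, which we state plainly. The sharp threshold is asymptotic in $\eps$, and it excludes vacuum and data that cross an inflection point of $f$ or $F$. For a general regular kernel, we do not know whether a strong subcritical collision can cause blowup. For the constant kernel we prove only the blowup half. That kernel does not damp oscillations of period $\eps$, since $\rhob$ is constant for them.

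The paper is arranged as follows. Section \ref{sec:lwp} contains the local theory and the a priori estimates. Section \ref{sec:inner} describes solutions on the scale of the kernel. Section \ref{sec:thr} derives the threshold from the limiting profiles. Section \ref{sec:global} proves the main results.

\section{Local wellposedness and a priori estimates}\label{sec:lwp}

Let $\kappa=K(0)$, and let $\mu=-dK$ on $(0,\infty)$. This is a positive measure with
\[\int d\mu=\kappa,\qquad\int z\,d\mu(z)=W,\qquad\int z^2\,d\mu(z)<\infty.\]
For a Lipschitz function $v$, define
\[\D v(x)=\frac1\eps\int\big(v(x+\eps z)-v(x)\big)\,d\mu(z)=\int_0^\infty K(y)v'(x+\eps y)\,dy.\]
Constants $C$ do not depend on $\eps$ unless indicated.

\subsection{Dynamics along characteristic paths}
For a smooth solution of \eqref{eq:main}, write
\[q=f(\rho)e^{-\rhob},\quad\lambda=f'(\rho)e^{-\rhob},\quad d=\pa_x\rho,\quad\zeta=\pa_x^2\rho,\quad p=\pa_x\rhob=\D\rho.\]
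Let $A=-f''/f$ and $B=f'/f$, evaluated at $\rho$. While $\rho$ takes values in $I$, the flux $q$ lies between two positive constants. We have
\begin{equation}\label{eq:lx}
\pa_xq=q(Bd-p),\qquad\pa_x\lambda=-q(Ad+Bp).
\end{equation}
A dot denotes $\pa_t+\lambda\pa_x$, the derivative along characteristics. Differentiating \eqref{eq:main} gives
\begin{align}
\dot\rho&=qp,\label{eq:rho}\\
\dot d&=qG,\qquad G=Ad^2+2Bpd-p^2+\D d,\label{eq:d}\\
\dot\zeta&=-3(\pa_x\lambda)\zeta+q\D\zeta+\mathcal R,\label{eq:zeta}
\end{align}
where
\[\mathcal R=q(Bd-p)(G+2\D d)+q\big(A'd^3+2B'pd^2\big).\]

We will use the following maximum principle. Let $v$ be bounded and $C^1$, and let $M(t)$ be Lipschitz with $v(0,\cdot)\le M(0)$. Suppose that, for some constant $C_*$,
\begin{equation}\label{eq:MP}
\dot v\le M'+C_*\|(v-M)_+\|_{L^\infty}\qquad\text{wherever }v>M.
\end{equation}
Then $v\le M$, by Gr\"onwall's inequality along characteristics. A term $q\D v$ is always allowed in \eqref{eq:MP}, because $\D v\le\kappa\eps^{-1}\|(v-M)_+\|_{L^\infty}$ wherever $v>M$.

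\begin{proposition}\label{prop:lwp}
Equation \eqref{eq:main} has a unique maximal smooth solution, with all derivatives bounded on $[0,T]\times\R$ for $T<T_\eps$. It takes values in $I$, and the following hold.
\begin{itemize}
\item[(i)] If $T_\eps<\infty$, then $d$ is unbounded on $[0,T_\eps)\times\R$.
\item[(ii)] The slope $d$ is bounded below if $f''<0$ on $I$, and bounded above if $f''>0$. The bound may depend on $\eps$.
\item[(iii)] There is $t_0>0$, independent of $\eps$, such that $T_\eps>t_0$ and $|d|+|\zeta|\le C$ on $[0,t_0]\times\R$.
\end{itemize}
\end{proposition}

\begin{proof}
For fixed $\eps$, the maps $\rho\mapsto\rhob$ and $\rho\mapsto\D\rho$ are bounded on every $C_b^k$. Hence \eqref{eq:rho} is a quasilinear transport equation with a source of order zero. The usual iteration along characteristics gives a unique local solution; compare \cite{LL}. The maximum principle keeps $\rho$ in $I$. While $d$ is bounded, each higher derivative satisfies a linear differential inequality, which gives (i).

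For (ii), note that $|p|\le\kappa/\eps$. So $Ad^2+2Bpd-p^2$ has the sign of $A$ when $|d|$ is large, and \eqref{eq:MP} applies to $-d$ if $A>0$ and to $d$ if $A<0$.

For (iii), use $|p|\le W\|d\|_{L^\infty}$ everywhere and $|\D d|\le W\|\zeta\|_{L^\infty}$ in $\mathcal R$. The maximum principle gives, in integrated form,
\[\tfrac{d}{dt}\|d\|_{L^\infty}\le C\|d\|_{L^\infty}^2,\qquad
\tfrac{d}{dt}\|\zeta\|_{L^\infty}\le C\|d\|_{L^\infty}\|\zeta\|_{L^\infty}+C\|d\|_{L^\infty}^3.\qedhere\]
\end{proof}

\subsection{The local equation}
Extend $F$ from $I$ to a $C^2$ function on $\R$ with $|F''|$ between two positive constants. Put $s=1$ if $F''<0$ and $s=-1$ if $F''>0$. For a Lipschitz function $v$ with $v'\in I$, let $U(t,\cdot)=\sS_tv$ be the viscosity solution of
\[\pa_tU+F(\pa_xU)=0,\qquad U(0,\cdot)=v.\]
It is given by \eqref{eq:LO} with $v$ in place of $N_0$, and its slopes lie in $I$. The equation obeys the comparison principle, so $\sS_t$ does not increase uniform distances. See \cite{CS} for these standard facts.

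For a compact set $\Sigma$ and a vector $H=(H_t,H_x)$, define the support function
\[\Psi_\Sigma(H)=\max_{m\in\Sigma}\big(mH_x-F(m)H_t\big).\]
Let $P=(t,x)$ with $t>0$, and let $\Sigma$ be the set of optimal $m$ at $P$. Then
\begin{gather}
s\big(U(P+H)-U(P)\big)\ge\Psi_\Sigma(sH)-C|H|^2/t\qquad\text{for }|H|\le t/2,\label{eq:semi}\\
\lim_{h\downarrow0}\,s\big(U(P+hH)-U(P)\big)/h=\Psi_\Sigma(sH).\label{eq:dir}
\end{gather}
To see this, write \eqref{eq:LO} in terms of the foot $y=x-tF'(m)$. Then $sU$ is a maximum over $y$ of $C^2$ functions of $(t,x)$. The optimal ones have gradient $s(-F(m),m)$ at $P$ and Hessian $O(1/t)$.

\subsection{Approximate convexity}
Let $\rho$ be a smooth solution of \eqref{eq:main} on $[0,\bar t\,]$ with values in $I$. Let $N$ be a potential with $\pa_xN=\rho$ and $\pa_tN=-q$. Since $\rhob=\D N$, it solves
\begin{equation}\label{eq:HJ}
\pa_tN+f(\pa_xN)e^{-\D N}=0.
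\end{equation}
For $t>\bar t$ we \emph{define} $N(t)=\sS_{t-\bar t}N(\bar t)$. The extended function is Lipschitz, uniformly in $\eps$. The next estimate follows the method of Crandall and Lions \cite{CL}.

\begin{lemma}\label{lem:rate}
For $0\le t_1\le t_2$,
\[\|N(t_2)-\sS_{t_2-t_1}N(t_1)\|_{L^\infty}\le C\sqrt{\eps(t_2-t_1)}.\]
\end{lemma}

\begin{proof}
Since $\sS_t$ does not increase distances, we may assume $t_2\le\bar t$. For $\gamma>0$, let
\[N^\gamma(t,y)=\max_x\Big\{N(t,x)-\frac{(x-y)^2}{2\gamma}\Big\}.\]
Then $N\le N^\gamma\le N+\gamma/2$. Suppose a smooth function $\psi$ touches $N^\gamma$ from above at $(t,y)$, and let $x$ be a maximizer there. Then $\pa_t\psi=-q(t,x)$ and $\pa_y\psi=\rho(t,x)$. Moreover
\[N(t,x+h)-N(t,x)\le\rho(t,x)h+\frac{h^2}{2\gamma}\qquad\text{for all }h.\]
Integrating against $\mu$ gives $\rhob\le W\rho+C\eps/\gamma$ at $(t,x)$. Hence $\pa_t\psi+F(\pa_y\psi)\le C\eps/\gamma$. The comparison principle yields
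\[N(t_2)\le\sS_{t_2-t_1}N(t_1)+\gamma/2+C\eps(t_2-t_1)/\gamma.\]
The inf-convolution gives the opposite bound in the same way. Choose $\gamma=\sqrt{\eps(t_2-t_1)}$.
\end{proof}

\begin{lemma}\label{lem:convex}
For $P=(t,x)$ with $t>0$, and $|H|\le t/2$,
\[s\big(2N(P)-N(P+H)-N(P-H)\big)\le C\big(|H|^2/t+\eps^{1/3}|H|^{2/3}\big).\]
\end{lemma}

\begin{proof}
For $|H|\le8\eps$ this follows from the Lipschitz bound. Otherwise let
\[R=\min\{t,\ \eps^{-1/3}|H|^{4/3}\},\]
so that $R\ge2|H|$. Let $U$ be the local solution started from $N(t-R)$ at time $t-R$. By Lemma \ref{lem:rate}, $|N-U|\le C\sqrt{\eps R}$ at the three points. Add \eqref{eq:semi} for $H$ and $-H$, and use $\Psi_\Sigma(H)+\Psi_\Sigma(-H)\ge0$. The left side is then at most $C|H|^2/R+C\sqrt{\eps R}$, which gives the claim.
\end{proof}

\section{Solutions on the scale of the kernel}\label{sec:inner}

In this section $\eps_n\to0$, and $\rho_n$ is a smooth solution of \eqref{eq:main} on $[0,t_n]$, with $\eps=\eps_n$ and values in $I$. Let $N_n$ be its extended potential, and assume that $N_n(0,\cdot)\to N_0^*$ locally uniformly. By Lemma \ref{lem:rate} and \eqref{eq:LO}, $N_n$ converges locally uniformly to $N^*(t)=\sS_tN_0^*$.

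Fix $P^*=(t^*,x^*)$ with $t^*>0$. Let $\Sigma$ be the set of optimal $m$ for $N^*$ at $P^*$. Given points $P_n\to P^*$, define
\[\cN_n(P)=\frac{N_n(P_n+\eps_nP)-N_n(P_n)}{\eps_n}.\]
These functions are uniformly Lipschitz. We call any locally uniform limit $\cN$ of a subsequence an \emph{inner limit}. We first control it at large distances.

\begin{lemma}\label{lem:large}
Every inner limit satisfies
\[\cN(P+H)-\cN(P)\le\Psi_\Sigma(H)+C|H|^{2/3}\qquad\text{for all }P,H\in\R^2.\]
\end{lemma}

\begin{proof}
Let $H\neq0$, $e=H/|H|$ and $P_n'=P_n+\eps_nP$. Set
\[g_n(h)=s\big(N_n(P_n'+he)-N_n(P_n')\big)/h.\]
For $h$ small compared with $t^*$, Lemma \ref{lem:convex} at the point $P_n'+he$ gives
\[g_n(h)\le g_n(2h)+C(t^*)\,h+C(\eps_n/h)^{1/3}.\]
Fix a small $r>0$. Apply this to $h=2^k\eps_n|H|$ for $k=0,1,\dots$, until the scale reaches some $r_n\in[r/2,r]$. Both errors sum geometrically, so
\[g_n(\eps_n|H|)\le g_n(r_n)+C(t^*)\,r+C|H|^{-1/3}.\]
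Let $n\to\infty$ and then $r\to0$. By the convergence of $N_n$ and \eqref{eq:dir},
\[s\big(\cN(P+H)-\cN(P)\big)\le\Psi_\Sigma(sH)+C|H|^{2/3}.\]
This is the claim if $s=1$. If $s=-1$, replace $(P,H)$ by $(P+H,-H)$.
\end{proof}

A strong maximum principle removes the error term. This is the main step of the paper.

\begin{proposition}\label{prop:key}
Suppose either that $H=(0,\pm z)$ with $z\in\operatorname{supp}\mu$, or that $K$ is regular and $H\in\R^2$ is arbitrary. Let $P_n\to P^*$, with $P_n$ and $P_n+\eps_nH$ both in $\{t\le t_n\}$. Then
\[\limsup_{n\to\infty}\frac{N_n(P_n+\eps_nH)-N_n(P_n)}{\eps_n}\le\Psi_\Sigma(H).\]
\end{proposition}

\begin{proof}
Consider all limits of this quotient, over all subsequences and all choices of $P_n$ as in the statement. By a diagonal argument there is a largest one, $\Lambda$. Choose a subsequence and points $P_n$ that attain it, and pass to an inner limit $\cN$. Put
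\[v_n(P)=\Lambda-\cN_n(P+H)+\cN_n(P),\qquad v=\lim_{n\to\infty}v_n.\]
If $P$ lies in $\{t\le0\}$, the points $P_n+\eps_nP$ are also admissible. Hence
\[v\ge0\ \text{ on }\{t\le0\},\qquad v(0,0)=0.\]

Both $\cN_n$ and $\cN_n(\cdot+H)$ solve \eqref{eq:HJ} with $\eps=1$ for $t\le0$, back to a time that tends to $-\infty$. Subtracting the two equations gives
\[\pa_tv_n+\beta_n\pa_xv_n=\alpha_n\int\big(v_n(t,x+z)-v_n(t,x)\big)\,d\mu(z).\]
The coefficients are smooth, with $|\beta_n|\le C$ and $C^{-1}\le\alpha_n\le C$. Here $\alpha_n$ is $f$ times a difference quotient of the increasing function $-e^{-(\cdot)}$.

Let $(t_1,x_1)$ be any zero of $v$ with $t_1\le0$. Follow the integral curves of $\beta_n$ backward from this point. Along a subsequence they converge to a Lipschitz curve $\xi$, and the values of $\alpha_n$ on them converge weakly-$*$ to some $\alpha\in[C^{-1},C]$. Therefore, for a.e.\ $t\le t_1$,
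\[\frac{d}{dt}v(t,\xi(t))=\alpha(t)\Big(\int v(t,\xi(t)+z)\,d\mu(z)-\kappa v(t,\xi(t))\Big).\]
The integral is nonnegative, so $e^{C\kappa t}v(t,\xi(t))$ is nondecreasing. It vanishes at $t_1$, and hence for all $t\le t_1$. The integral then vanishes as well. By continuity,
\[v(t,\xi(t)+z)=0\qquad\text{for all }t\le t_1\text{ and }z\in\operatorname{supp}\mu.\]
In particular, the zero set of $v$ in $\{t\le0\}$ is invariant under the shifts $x\mapsto x+z$ with $z\in\operatorname{supp}\mu$.

We claim that this zero set contains arbitrarily long progressions
\[P,\ P+H,\ \dots,\ P+(k-1)H.\]
This is immediate if $H=(0,\pm z)$. If $K$ is regular, then $\operatorname{supp}\mu$ contains an interval, so finite sums of its elements cover a half-line $[z_0,\infty)$. Thus $v$ vanishes on $\{t\le0,\ x\ge\xi(t)+z_0\}$, where $\xi$ is the curve from the origin. This region contains arbitrarily large discs, which proves the claim.

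Summing along a progression and applying Lemma \ref{lem:large}, we get
\[k\Lambda=\cN(P+kH)-\cN(P)\le k\Psi_\Sigma(H)+C(k|H|)^{2/3}.\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

We record two consequences. First, let $P_n\to P^*$ with $P_n\in\{t\le t_n\}$. Apply the proposition to $H=(0,z)$ at $P_n$ and to $H=(0,-z)$ at $P_n+(0,\eps_nz)$. Integrating against $\mu$ and using Fatou's lemma, we obtain for every kernel
\begin{equation}\label{eq:range}
W\min\Sigma\le\liminf_{n\to\infty}\rhob_n(P_n)\le\limsup_{n\to\infty}\rhob_n(P_n)\le W\max\Sigma.
\end{equation}
Second, suppose $K$ is regular and an inner limit $\cN$, centered at such points, is $C^1$ on $\{t\le0\}$. The proposition gives $\nabla\cN\cdot H\le\Psi_\Sigma(H)$ for all $H$. Equivalently, $(\rho,q)=(\pa_x\cN,-\pa_t\cN)$ satisfies
\begin{equation}\label{eq:hull}
(\rho,q)\in\operatorname{conv}\{(m,F(m)):m\in\Sigma\}\qquad\text{on }\{t\le0\}.
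\end{equation}

\section{Critical thresholds}\label{sec:thr}

In this section $K$ is regular and $\eps=1$. We write $\mu*v(x)=\int v(x+z)\,d\mu(z)$. Extend the density of $\mu$ by zero. Its distributional derivative $\nu$ is a finite measure with integral zero, and
\begin{equation}\label{eq:nu}
\mu*\pa_xv(x)=-\int\big(v(x+z)-v(x)\big)\,d\nu(z).
\end{equation}

For a compact set $\Sigma$, let $\mathcal A(\Sigma)$ be the class of $C^1$ solutions of \eqref{eq:main} on $(-\infty,0]\times\R$ such that $d$ is bounded and Lipschitz, \eqref{eq:d} holds along characteristics, and \eqref{eq:hull} holds. The coefficient of $\zeta(t,x)$ in \eqref{eq:zeta} is
\[\Gamma=-3\pa_x\lambda-\kappa q=q(3Ad+3Bp-\kappa).\]
We call $\Sigma$ \emph{stable with constant $C_0$} if every $\rho\in\mathcal A(\Sigma)$ satisfies
\begin{equation}\label{eq:stable}
|d|\le C_0,\qquad\int_{t_1}^{t_2}\Gamma\,dt\le C_0-\frac{t_2-t_1}{C_0},
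\end{equation}
along every characteristic and for all $t_1\le t_2\le0$. A subset of a stable set is stable with the same constant.

The following lemma excludes the unstable branch of the Riccati equation \eqref{eq:d}.

\begin{lemma}\label{lem:compress}
Let $\rho\in\mathcal A(\Sigma)$, with $A\ne0$ on $\operatorname{conv}\Sigma$. Let $X(t;y)$ be the characteristic with $X(t_1;y)=y$. There is no nontrivial interval of values $y$ such that $Ad\ge c_0>0$ along $X(t;y)$ for all $t\le t_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $qBp$ is the derivative of $\log f(\rho)$ along characteristics. So \eqref{eq:lx} gives
\[\pa_yX(t;y)=\frac{f(\rho(t_1,y))}{f(\rho(t,X(t;y)))}\exp\Big(\int_t^{t_1}qAd\,d\tau\Big).\]
If such an interval existed, the length of its image would tend to infinity as $t\to-\infty$. On this image $d$ has one sign and is bounded away from zero. This contradicts the boundedness of $\rho$.
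\end{proof}

\subsection{Weak waves}

\begin{proposition}\label{prop:weak}
There are $\delta_0,C_0>0$, depending only on $f,K,I$, such that every compact $\Sigma\subset I$ of diameter at most $\delta_0$ is stable with constant $C_0$.
\end{proposition}

\begin{proof}
Let $\sigma=\kappa/(6\max_I|A|)$. The oscillation of $\rho$ is at most $\delta_0$, so $|p|+|\mu*d|\le C\delta_0$ by \eqref{eq:nu}. Choose $\delta_0$ so small that
\[|2Bp|\le\kappa/6,\qquad|\mu*d-p^2|\le\kappa\sigma/6.\]
The function $e=(\operatorname{sgn}A)\,d$ satisfies
\[\dot e=q\big(|A|e^2+(2Bp-\kappa)e\pm(\mu*d-p^2)\big).\]
If $e\le-\sigma$, then $\dot e\ge\frac23q\kappa\sigma$. Such a value would make $e$ unbounded backward in time, so it does not occur.

If $e=\sigma$, then $\dot e\le-\frac12q\kappa\sigma<0$. Thus, if $e>\sigma$ at some point, then $e>\sigma$ on the entire past of all nearby characteristics. Lemma \ref{lem:compress} excludes this. Hence $|d|\le\sigma$, and $\Gamma\le-\kappa q/4$.
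\end{proof}

\subsection{Simple shocks}
For an entropy shock $(\rho_l,\rho_r)$, let $\ell$ be the affine function that equals $F$ at both states. Its slope $c$ is the shock speed. Put
\[\eta=f'\ell-cf.\]
Between the two states, $\eta'=f''\ell$ has one sign. The Lax inequality $F'(\rho_l)>c$ and the identity $f'e^{-W\rho}=F'+WF$ give
\begin{equation}\label{eq:eta}
\eta(\rho_l)\ge Wf(\rho_l)F(\rho_l)>0,\qquad\eta(\rho_r)=f(\rho_r)\,\Theta(\rho_l,\rho_r).
\end{equation}
So the shock is subcritical exactly when $\eta>0$ on the closed interval between its states.

\begin{proposition}\label{prop:simple}
If $\Theta(\rho_l,\rho_r)\ge\theta>0$, then $\{\rho_l,\rho_r\}$ is stable, with a constant depending only on $\theta,f,K,I$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:hull} says that $q=\ell(\rho)$. Hence $\pa_t\rho+c\,\pa_x\rho=0$, and $\rho$ is a traveling wave. By \eqref{eq:eta},
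\[\lambda-c=\eta(\rho)/f(\rho)\]
lies between two positive constants. Equation \eqref{eq:rho} becomes $(\lambda-c)d=qp$, and $|p|\le\kappa$, so $d$ is bounded.

Since $\lambda$ also travels with speed $c$, we have $\dot\lambda=(\lambda-c)\pa_x\lambda$. Therefore
\[\int_{t_1}^{t_2}\Gamma\,dt=-3\Big[\log(\lambda-c)\Big]_{t_1}^{t_2}-\kappa\int_{t_1}^{t_2}q\,dt,\]
which gives \eqref{eq:stable}.
\end{proof}

\subsection{Collisions for the exponential kernel}
Now let $f(\rho)=\rho(1-\rho)$ and $K(y)=We^{-y}$ with $W\le1$. The function
\[e^{W\rho}F''(\rho)=-2-2W+4W\rho+W^2\rho(1-\rho)\]
is increasing on $[0,1]$ and nonpositive at $\rho=1$. So $F''<0$ on $(0,1)$.

\begin{proposition}\label{prop:exp}
Let $0<a<b<1$ and $\Theta(a,b)>0$. Then every compact $\Sigma\subset(a,b)$ is stable.
\end{proposition}

\begin{proof}
We use the slope of the traveling wave from $a$ to $b$ as a barrier. Let $\ell$ and $\eta$ be associated with this shock, and define on $[a,b]$
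\[\pi=\log\frac F\ell,\qquad g=W+\pi'=B-\frac c\ell=\frac{\eta}{f\ell}>0,\qquad\sigma=\frac\pi g.\]
Using $B'=-A-B^2$, we find
\begin{equation}\label{eq:gsigma}
g'=-A-2Bg+g^2,\qquad\sigma'=1+2B\sigma-\pi-\frac{W-A\sigma}{g}.
\end{equation}

We first show that
\begin{equation}\label{eq:E}
E:=Wg-\pi(A+g^2)>0\qquad\text{on }[a,b].
\end{equation}
This holds at both endpoints, where $\pi=0$. For the LWR flux, $A=2/f\ge8$, $A'=-AB$ and $|B|\le A/2$. By \eqref{eq:gsigma},
\[E'=g\big(2Wg-2WB-A-g^2\big)+\pi\big(AB+2Ag+4Bg^2-2g^3\big).\]
At a zero of $E$ we have $\pi=Wg/(A+g^2)$, and so
\begin{align*}
\frac{A+g^2}{g}\,E'&=-(A+g^2)^2+W\big(4Ag-AB+2Bg^2\big)\\
&\le-\tfrac12A^2-Ag^2-g^4+4Ag\le-A(g-2)^2-g^4<0.
\end{align*}
But $E'\ge0$ at the last zero of $E$ before $b$. Hence $E$ has no zero. We can restate \eqref{eq:E} as
\begin{equation}\label{eq:E2}
(W-A\sigma)/g>\pi.
\end{equation}

Now let $\rho\in\mathcal A(\Sigma)$. For this kernel,
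\[\kappa=W,\qquad p=\rhob-W\rho,\qquad\D d=p-Wd,\qquad q=F(\rho)e^{-p}.\]
Since $F$ is strictly concave, \eqref{eq:hull} gives $\ell(\rho)<q\le F(\rho)$. That is,
\begin{equation}\label{eq:p}
0\le p<\pi(\rho).
\end{equation}
Equation \eqref{eq:d} reads
\begin{equation}\label{eq:dexp}
\dot d=q\big(d(Ad-W)+p(2Bd+1-p)\big).
\end{equation}
At a point where $d=\sigma(\rho)$, the relations \eqref{eq:rho}, \eqref{eq:gsigma}, \eqref{eq:E2} and \eqref{eq:p} give
\[\frac{d}{dt}\big(d-\sigma(\rho)\big)=q\,(\pi-p)\Big(p-\frac{W-A\sigma}{g}\Big)<0.\]
So if $d>\sigma(\rho)$ at some point, the same holds on the entire past of all nearby characteristics. As $\sigma$ has a positive minimum on $\operatorname{conv}\Sigma$, Lemma \ref{lem:compress} excludes this. Hence $d\le\sigma(\rho)$. By \eqref{eq:E2}, it follows that $Ad\le W-\delta$ for some $\delta>0$ depending only on $W,a,b,\Sigma$.

We also have $d\ge-C$. Indeed, \eqref{eq:dexp} gives $\dot d\ge1$ when $d$ is very negative, which would make $d$ unbounded backward in time.

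Finally, $\dot\rho=qp\ge0$. So \eqref{eq:dexp} implies that $d_+=\max\{d,0\}$ satisfies
\[\dot d_+\le-\delta qd_++C\dot\rho\]
almost everywhere along characteristics. Integrating gives $\int_{t_1}^{t_2}qd_+\,dt\le C$. Therefore
\[\int_{t_1}^{t_2}\Gamma\,dt\le C+3\Big[\log f(\rho)\Big]_{t_1}^{t_2}-W\int_{t_1}^{t_2}q\,dt,\]
and \eqref{eq:stable} follows.
\end{proof}

\section{Global behaviors of solutions}\label{sec:global}

We will use a scaling property. If $\rho$ solves \eqref{eq:main} with look-ahead distance $\eps$, then $\rho(Rt,x_0+Rx)$ solves it with look-ahead distance $\eps/R$.

\subsection{Blow-up of supercritical initial data}

\begin{proposition}\label{prop:blow}
In the setting of Section \ref{sec:inner}, suppose $\liminf t_n>t^*$. Then the traces of $\pa_xN^*$ at $P^*$ satisfy $\Theta(\rho_l,\rho_r)\ge0$.
\end{proposition}

\begin{proof}
We may assume $\rho_l\ne\rho_r$. Fix $m$ strictly between them, and let
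\[\psi(t,x)=mx-\ell(m)t.\]
The point $(m,\ell(m))$ lies in the convex hull in \eqref{eq:hull}, so $\Psi_\Sigma(sH)\ge s\psi(H)$. By \eqref{eq:semi}, for $C$ large the function
\[s(N^*-\psi)+C|P-P^*|^2\]
has a strict local minimum at $P^*$. The same function with $N_n$ in place of $N^*$ has local minima at points $P_n\to P^*$. Since $\liminf t_n>t^*$, the function $N_n$ is smooth near $P^*$. Its gradient at $P_n$ therefore converges to that of $\psi$:
\[\rho_n(P_n)\to m,\qquad f(\rho_n(P_n))e^{-\rhob_n(P_n)}\to\ell(m).\]

If $s=1$, then $m<\rho_r=\max\Sigma$, and \eqref{eq:range} gives $\ell(m)\ge f(m)e^{-W\rho_r}$. If $s=-1$, then $m>\rho_r=\min\Sigma$, and the reverse inequality holds. In both cases
\[\frac{f(m)e^{-W\rho_r}-\ell(m)}{m-\rho_r}\ge0.\]
As $m\to\rho_r$, the left side tends to $\Theta(\rho_l,\rho_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
Suppose $\limsup T_\eps>T_+$. Then there are a supercritical point $(t^*,x^*)$, a number $\tau>0$ and a sequence $\eps_n\to0$ with $T_{\eps_n}>t^*+\tau$. This contradicts Proposition \ref{prop:blow}.

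Next, suppose the far-field shock is supercritical and the solution is global for some $\eps$. Apply Proposition \ref{prop:blow} to $\rho(nt,nx)$, with $\eps_n=\eps/n$ and $t_n=2$. The initial potentials $N_0(nx)/n$ converge to the primitive of the Riemann datum $(\rho_-,\rho_+)$. At $P^*=(1,c)$, where $c$ is the shock speed, the traces are $(\rho_-,\rho_+)$. This is again a contradiction.
\end{proof}

\subsection{Global regularity of subcritical initial data}
We prove Theorem \ref{thm:main}(b) and Theorem \ref{thm:coll}(a) together. In the second case, $T_c$ is understood to be $\infty$.

Let $t_0$ be as in Proposition \ref{prop:lwp}. Fix a time $T$ with $t_0<T<\min\{T_-,T_c\}$. If there is no such time, the lower bound on the lifespan follows from $T_\eps>t_0$. Under the hypotheses for global regularity, take $T=\infty$ instead.

Let $\mathscr F$ be the family consisting of
\begin{itemize}
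\item the sets $\Sigma(t,x)$ for $x\in\R$ and finite $t\in[t_0,T]$;
\item the one-point subsets of $I$;
\item the set $\{\rho_-,\rho_+\}$, if $T=\infty$ and there is a far-field shock.
\end{itemize}
The extreme elements of every set in $\mathscr F$ satisfy $\Theta>0$.

\begin{lemma}\label{lem:compact}
Let $t_n\in[t_0,T]$ be finite and $x_n\in\R$. Along a subsequence, there are $R_n\ge1$ such that $t_n/R_n\to t^*\in(0,\infty)$ and
\[\frac{N_0(x_n+R_nx)-N_0(x_n)}{R_n}\to N_0^*(x)\quad\text{locally uniformly}.\]
Moreover, the optimal set $\Sigma^*$ for the datum $N_0^*$ at $(t^*,0)$ belongs to $\mathscr F$, and it contains all limit points of the sets $\Sigma(t_n,x_n)$.
\end{lemma}

\begin{proof}
If $t_n$ is bounded, take $R_n=1$. By (H3), a limit $N_0^*$ is either the primitive of a translate of $\rho_0$ or a linear function. If $t_n\to\infty$, take $R_n=t_n$. Then $N_0^*$ is either linear or the primitive of a translate of the Riemann datum $(\rho_-,\rho_+)$.

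For linear data and for rarefaction data, the optimal $m$ is unique. For shock data, the optimal set is contained in $\{\rho_-,\rho_+\}$. So $\Sigma^*\in\mathscr F$ in all cases. The last claim holds because the rescaled functions of $m$ in \eqref{eq:LO} converge uniformly on $I$.
\end{proof}

\begin{lemma}\label{lem:uniform}
The sets in $\mathscr F$ are stable with a common constant $C_0$.
\end{lemma}

\begin{proof}
Otherwise there are $\Sigma_n\in\mathscr F$ that are not stable with constant $n$. By Lemma \ref{lem:compact} and the compactness of $I$, we may assume that all their limit points lie in some $\Sigma^*\in\mathscr F$.

In the case of Theorem \ref{thm:main}(b), Proposition \ref{prop:weak} shows that $\Sigma_n$ has diameter greater than $\delta_0$ for large $n$. So $\Sigma^*$ has diameter at least $\delta_0$. By the definition of $T_c$, all these sets have exactly two elements. Hence the two elements of $\Sigma_n$ converge to those of $\Sigma^*$, and $\Theta$ is bounded below along the sequence by a positive constant. This contradicts Proposition \ref{prop:simple}.

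In the case of Theorem \ref{thm:coll}(a), the continuity of $\Theta$ gives an interval $(a,b)\supset\Sigma^*$ with $0<a<b<1$ and $\Theta(a,b)>0$. For large $n$, the sets $\Sigma_n$ lie in one compact subinterval of $(a,b)$. This contradicts Proposition \ref{prop:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)} and Theorem \ref{thm:coll}\textup{(a)}]
For $\eps=1$, write \eqref{eq:zeta} as
\begin{equation}\label{eq:zeta2}
\dot\zeta=\Gamma\zeta+\mathcal R_1,\qquad\mathcal R_1=\mathcal R+q\,\mu*\zeta.
\end{equation}
By \eqref{eq:nu}, $\mathcal R_1$ depends only on $\rho$, $d$ and their convolutions with fixed finite measures. Thus there is a constant $C_1=C_1(f,K,I,C_0)$ such that $|\mathcal R_1|\le C_1$ whenever $\|d\|_{L^\infty}\le C_0$. Set
\[M=2C_0C_1e^{C_0}+1.\]

Suppose there is a sequence $\eps_n\to0$ for which $T_{\eps_n}$ is finite and at most $T$. Let $\rho^{\eps_n}$ be the corresponding solutions. The quantity $\eps_n^2\|\pa_x^2\rho^{\eps_n}(t)\|_{L^\infty}$ is continuous in $t$. By Proposition \ref{prop:lwp}, it is $O(\eps_n^2)$ on $[0,t_0]$. By the same proposition and interpolation, it is unbounded as $t\to T_{\eps_n}$. Let $t_n\in(t_0,T_{\eps_n})$ be the first time it equals $M$. Choose $x_n$ with $\eps_n^2|\pa_x^2\rho^{\eps_n}(t_n,x_n)|\ge M/2$, and define
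\[\varrho_n(t,x)=\rho^{\eps_n}(t_n+\eps_nt,\ x_n+\eps_nx),\qquad-t_n/\eps_n\le t\le0.\]
These functions solve \eqref{eq:main} with $\eps=1$. Their second derivatives $\zeta_n$ satisfy
\[|\zeta_n|\le M,\qquad|\zeta_n(0,0)|\ge M/2.\]

By interpolation and \eqref{eq:d}, the slopes $\pa_x\varrho_n$ are uniformly bounded and uniformly Lipschitz in $(t,x)$. So a subsequence converges in $C^1_{\rm loc}$ to a solution $\varrho$ on $(-\infty,0]\times\R$. The convolutions converge locally uniformly as well. Hence the characteristics converge, \eqref{eq:d} holds for $\varrho$, and $\Gamma$ and $\mathcal R_1$ converge locally uniformly.

Take $R_n$ and $\Sigma^*$ from Lemma \ref{lem:compact}. Apply Section \ref{sec:inner} to the solutions $\rho^{\eps_n}(R_nt,x_n+R_nx)$, with look-ahead distances $\eps_n/R_n$ and points $P_n=(t_n/R_n,0)$. The functions $\cN_n$ are then the potentials of $\varrho_n$. By \eqref{eq:hull}, $\varrho\in\mathcal A(\Sigma^*)$. By Lemma \ref{lem:uniform}, $\varrho$ satisfies \eqref{eq:stable}, and its remainder satisfies $|\mathcal R_1|\le C_1$.

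Fix $\tau>0$. Integrate \eqref{eq:zeta2} for $\varrho_n$ over $[-\tau,0]$ along the characteristic through the origin, and let $n\to\infty$. This gives
\[\frac M2\le Me^{C_0-\tau/C_0}+C_1\int_0^\tau e^{C_0-t/C_0}\,dt.\]
Letting $\tau\to\infty$, we obtain $M/2\le C_0C_1e^{C_0}$, contrary to the choice of $M$.

Hence, for all small $\eps$, we have $T_\eps>T$ if $T$ is finite, and $T_\eps=\infty$ if $T=\infty$.
\end{proof}

\subsection{The remaining cases}

\begin{proof}[Proof of Theorem \ref{thm:coll}\textup{(b)}]
Here shocks have $\rho_r<\rho_l$, and $\eta$ is decreasing. By \eqref{eq:eta}, they are all subcritical.

Let $\sigma=\sup\rho_0'\ge0$. We show that $d\le\sigma$ for all time. Put $e=(\sigma-d)_+$ and
\[k(t,x)=\int_0^\infty K(y)e(t,x+\eps y)\,dy\ge0.\]
Regard $G$ in \eqref{eq:d} as a functional of $d$, with $\rho$ fixed and $p=\int K(y)d(x+\eps y)\,dy$. Evaluate it on $\min\{d,\sigma\}=\sigma-e$, at a point where $d>\sigma$. Since $F'/F=B-W$ and $F''/F=W^2-2WB-A$, the result is
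\[-\frac{F''}{F}\sigma^2-2\frac{F'}{F}\sigma k-k^2-\frac1\eps\int e(t,x+\eps z)\,d\mu(z)
\le\Big(2\sigma\max_I\Big|\frac{F'}F\Big|-\frac1{\eps L}\Big)k\le0.\]
The functional $G$ is Lipschitz on bounded subsets of $L^\infty$. So on any compact time interval within the lifespan,
\[\dot d\le C_*\|(d-\sigma)_+\|_{L^\infty}\qquad\text{wherever }d>\sigma.\]
By \eqref{eq:MP}, $d\le\sigma$. Parts (i) and (ii) of Proposition \ref{prop:lwp} now give $T_\eps=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A direct computation gives
\[(b-a)e^{Wb}\,\Theta(a,b)=a(1-a)\big(e^{W(b-a)}-1\big)-(b-a)^2.\]
So (a) follows from Theorem \ref{thm:main}(a).

For (b), take $I=[a,b]$, and let $a\le\rho_l<\rho_r\le b$. The concavity of $F$ gives $\Theta(\rho_l,\rho_r)\ge\Theta(a,\rho_r)$. The function $(e^{Wh}-1)/h^2$ is decreasing for $0<h\le1$, so $\Theta(a,\rho_r)>0$. Hence $T_-=\infty$, and Theorem \ref{thm:coll}(a) settles the case of the exponential kernel.

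In the other case, it remains to check that there are no collisions. In terms of the foot $y$, the critical points of the function maximized in \eqref{eq:LO} are the solutions of
\[y+tF'(\rho_0(y))=x.\]
Three maximizers, together with the minima between them, would give five solutions. By Rolle's theorem, $\pa_y[F'(\rho_0)]$ would take the value $-1/t$ at least four times. Thus $T_c=\infty$, and Theorem \ref{thm:main}(b) applies.
\end{proof}

\end{document}
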